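\documentclass{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\Hn}{\mathbb{H}^{n+1}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\nh}{\tfrac{n}{2}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ka}{\kappa}
\DeclarePairedDelimiter\abs{|}{|}
\DeclarePairedDelimiter\norm{\Vert}{\Vert}
\DeclarePairedDelimiter\brak{\langle}{\rangle}

\begin{document}
\title[Lower bounds for resonances]{Lower bounds for resonances of bounded potentials on hyperbolic space}
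\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in every dimension, a nonzero, real, bounded, compactly supported potential on $\Hn$ has a resonance which the free Laplacian does not have. In even dimensions the number of these resonances grows faster than linearly. We obtain lower bounds of the optimal size $r^{n+1}$ for all radial potentials and, in even dimensions, for all potentials of one sign. For an arbitrary potential the count is $r^{n+1+o(1)}$ unless the coupling constant lies in a set of capacity zero.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the number of resonances that a potential must create on $\Hn$, $n\ge1$. In odd-dimensional Euclidean space, a nonzero real potential of compact support has infinitely many resonances if it is smooth \cite{SaZw}, and at least one if it is only bounded \cite{SmZw}. The known general lower bounds are linear \cite{Ch99,SB}, and the optimal one is a well-known open problem \cite{Zw17}. On hyperbolic space even the existence of a single resonance has been open in odd dimensions above three.

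Let $\Delta$ be the positive Laplacian and let $V\in L^\infty_{\rm cpt}(\Hn,\bbR)$. The resolvent
\[
R_V(s):=(\Delta+V-s(n-s))^{-1}
\]
continues meromorphically from $\re s>n/2$ to $\bbC$. Its poles form the resonance set $\calR_V$, and the multiplicity $m_V(\zeta)$ is the rank of the residue at $\zeta$. The number $N_V(r)$ of resonances with $\abs{\zeta-\nh}\le r$ satisfies
\begin{equation}\label{upper}
N_V(r)=O(r^{n+1});
\end{equation}
see \cite{B10,BC}. In odd dimensions $\calR_0=\emptyset$. In even dimensions $\calR_0=-\bbN_0$, with
\begin{equation}\label{m0}
m_0(-k)=\frac{2}{n!}\,k^n+O(k^{n-1}),
\end{equation}
so that a lower bound on $N_V$ says little about $V$. We therefore count only the resonances at new locations,
\[
N_V^*(r):=\sum_{\abs{\zeta-n/2}\le r,\ \zeta\notin\calR_0}m_V(\zeta).
\]
In odd dimensions $N_V^*=N_V$.

The closest earlier work is that of Borthwick-Wang \cite{BW}, on smooth $V\neq0$. They proved that $\calR_V\ne\calR_0$ when the dimension is even or equal to $3$. They showed that the two sets differ by infinitely many points in even dimensions $\ge6$, and in dimensions $2$ and $4$ under conditions on $\int V$. In odd dimensions they showed that $\limsup N_V(r)/r>0$, provided $\calR_V$ is not empty. (This is the form of the bound established in \cite[\S9]{BW}.) Our first theorem removes all of these restrictions. Its first two parts also dispense with smoothness.

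\begin{theorem}\label{main.thm}
Let $n\ge1$ and let $V\in L^\infty_{\rm cpt}(\Hn,\bbR)$ be nonzero.
\begin{enumerate}[label=(\roman*), parsep=3pt]
\item In every dimension, $\calR_V$ contains a point outside $\calR_0$.
\item In every even dimension, $N_V^*(r)/r\to\infty$ as $r\to\infty$.
\item In every odd dimension, if $V$ is smooth then $\limsup N_V(r)/r>0$, and $N_V(r)\ge cr/\log r$ for some $c>0$ and all large $r$.
\end{enumerate}
\end{theorem}

The second theorem concerns the optimal rate of growth.

\begin{theorem}\label{sharp.thm}
Let $n\ge1$ and let $V\in L^\infty_{\rm cpt}(\Hn,\bbR)$ be nonzero.
\begin{enumerate}[label=(\roman*), parsep=3pt]
\item If the dimension is even and $V\ge0$ or $V\le0$, then
\[
N_V^*(r)\ge\frac{2}{(n+1)!}\,r^{n+1}-O(r^n).
\]
\item If $V$ is radial, then $N_V^*(r)\ge cr^{n+1}$ for some $c>0$ and all large $r$.
\item With no further assumption on $V$ or $n$, there is a polar set $\mathcal{E}\subset\bbC$ such that
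\[
\lim_{r\to\infty}\frac{\log N^*_{gV}(r)}{\log r}=n+1\qquad\text{for all }g\in\bbR\setminus\mathcal{E}.
\]
\end{enumerate}
\end{theorem}

A polar set has logarithmic capacity zero, and so has Hausdorff dimension zero. We do not know whether $N_V^*(r)\ge cr^{n+1}$ holds for every real $V\ne0$. For a general non-smooth potential in odd dimensions, at a prescribed value of the coupling constant, we prove only that one resonance exists.

Borthwick-Crompton \cite{BC} found asymptotics of $N_V$ for radial potentials that behave like a power at the edge of the support, as Zworski \cite{Zw89} had done for a class of Euclidean potentials. They deduced that a generic potential has $\limsup\log N_V(r)/\log r=n+1$. Generic results of this kind go back to Christiansen \cite{Ch05} and Christiansen-Hislop \cite{CH}; see Cunningham \cite{Cu} for recent Euclidean developments. Their plurisubharmonic method, which we also use, starts from a family that is already known to have maximal growth. For the Euclidean family $gV$ this was verified in \cite{Ch05} when $V$ is bounded below by the characteristic function of a ball. The new point in Theorem~\ref{sharp.thm}(iii) is that every real $V$ will do. Part (i) uses the eigenvalue crossing method of Lax-Phillips \cite{LP} and Vasy \cite{Va}. For potentials of one sign in even-dimensional Euclidean space, see Christiansen \cite{Ch15}.

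Theorem~\ref{main.thm} rests on the observation that $R_0(s)=R_0(n-s)$ at the zeros of the Plancherel density, so the scattering determinant equals $1$ there. In odd dimensions these zeros replace the high-order vanishing at zero energy used in \cite{SaZw,SmZw}. In even dimensions there are infinitely many of them, and we show that resonances cluster around them.

We set up the resolvent in \S\ref{res.sec} and estimate the scattering matrix on the critical line in \S\ref{scat.sec}. These estimates are turned into growth in the physical half-plane in \S\ref{growth.sec}. The facts we need about traces are collected in \S\ref{trace.sec}, and \S\ref{coupling.sec} treats the resonance count averaged over the coupling constant. Both theorems are proved in \S\ref{exist.sec}.

\section{The resolvent}\label{res.sec}

From now on $V\ne0$ is real, bounded, and supported in a ball $B$ centered at the origin of geodesic polar coordinates $z=(r,\theta)$. Positive constants $c,C$ may depend on $n$, $V$ and $B$, and may change from line to line. We write $s_m(\cdot)$ for singular values, and $\norm{\cdot}_1$, $\norm{\cdot}_2$ for the trace and Hilbert-Schmidt norms. Standard facts on determinants and on (pluri)subharmonic functions can be found in \cite{Si} and \cite{Ho,Ra}.

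Put $s=\nh+\ka$ and
\[
G(\ka):=1_BR_0(\nh+\ka)1_B,
\]
acting on $L^2(B)$. This operator maps into $H^2(B)$, so it lies in the Schatten class of order $n+1$. It satisfies $G(\bar\ka)=G(\ka)^*$. By Guillarmou \cite[Prop.~3.2]{Gu},
\begin{equation}\label{G.bound}
\norm{G(\ka)}\le C\abs{\ka}^{-1}\qquad\text{for }\re\ka>-\tfrac18,\ \ka\neq0.
\end{equation}

Give $\bbS^n$ its invariant probability measure, and let $E(\ka):L^2(\bbS^n)\to L^2(B)$ have the kernel
\[
E(\ka;z,\omega):=(\cosh r-\theta\cdot\omega\,\sinh r)^{-\frac n2-\ka}.
\]
The kernel of $\Phi(\ka):=E(-\ka)E(\ka)^t$ is $\varphi_\ka(d(z,z'))$, where
\begin{equation}\label{spherical}
\varphi_\ka(r)=\int_{\bbS^n}(\cosh r-\theta\cdot\omega\,\sinh r)^{-\frac n2-\ka}\,d\omega
\end{equation}
is the spherical function, which is even in $\ka$. The free Poisson kernel is $E(\ka;z,\omega)$ multiplied by $2^{-s-1}\pi^{-n/2}\Gamma(s)/\Gamma(\ka+1)$. The standard formula for $R_0(s)-R_0(n-s)$, see \cite[\S3]{BC}, thus takes the form
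\begin{equation}\label{jump}
G(-\ka)-G(\ka)=\gamma(\ka)\Phi(\ka),
\end{equation}
where
\[
\gamma(\ka):=\frac{\operatorname{Vol}(\bbS^n)}{(2\pi)^{n+1}}\sin(\pi\ka)\,\Gamma(\nh+\ka)\Gamma(\nh-\ka)
\]
and $\operatorname{Vol}(\bbS^n)$ is the standard volume. Up to a positive constant factor, $\gamma(\ka)$ equals
\begin{equation}\label{gamma}
\begin{dcases}
\ka\prod_{j=1}^{n/2-1}(j^2-\ka^2),& n+1\text{ odd},\\
\tan(\pi\ka)\prod_{j=1}^{(n-1)/2}\bigl((j-\tfrac12)^2-\ka^2\bigr),& n+1\text{ even}.
\end{dcases}
\end{equation}
In particular $\abs{\gamma(\ka)}\asymp\abs{\ka}^{n-1}$ for $\abs{\im\ka}\ge1$. In even dimensions \eqref{jump} shows that the poles $\ka_k:=-\nh-k$ of $G$ are simple. The residue at $\ka_k$ has rank $m_0(-k)$, and its kernel is real, symmetric and real-analytic.

\begin{lemma}\label{E.lemma}
Let $\Pi_l$ be the projection onto spherical harmonics of degree at least $l$. For all $\ka\in\bbC$,
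\[
\norm{E(\ka)\Pi_l}\le Ce^{C\abs\ka-cl},\qquad s_m(E(\ka))\le Ce^{C\abs\ka-cm^{1/n}}.
\]
Moreover $\norm{E(\ka)}_2\le C$ for $\abs{\re\ka}\le1$, and $\norm{E(\pm i\lambda)}\le C\lambda^{-n/2}$ for $\lambda\ge1$.
\end{lemma}

\begin{proof}
The function $t\mapsto(\cosh r-t\sinh r)^{-n/2-\ka}$ is holomorphic and bounded by $Ce^{C\abs\ka}$ on a fixed complex neighborhood of $[-1,1]$, uniformly for $z\in B$. By Bernstein's approximation theorem it differs on $[-1,1]$ from a polynomial of degree less than $l$ by at most $Ce^{C\abs\ka-cl}$. This gives the first estimate. The second follows because $1-\Pi_l$ has rank $O(l^n)$. The kernel of $E(\ka)$ is uniformly bounded for $\abs{\re\ka}\le1$. Finally, $E(i\lambda)^t=E(-i\lambda)^*$, so $\norm{E(\pm i\lambda)}^2=\norm{\Phi(i\lambda)}$. This is $O(\lambda^{-n})$ by \eqref{G.bound} and \eqref{jump}.
\end{proof}

\section{Scattering matrix}\label{scat.sec}

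Define
\begin{gather*}
T(\ka):=(1+VG(\ka))^{-1}V=V-VR_V(\nh+\ka)V,\\
A(\ka):=E(\ka)^tT(\ka)E(-\ka).
\end{gather*}
We use the following facts from \cite[\S\S2--3]{BC}, where the potentials are assumed only to be bounded. The relative scattering matrix is
\[
S(\ka):=1+\gamma(\ka)A(\ka),
\]
and it is unitary for $\ka\in i\bbR$. Its determinant $\tau(\ka):=\det S(\ka)$ satisfies $\tau(\ka)\tau(-\ka)=1$ and has the factorization \cite[Prop.~3.1]{B10}
\begin{equation}\label{factor}
\tau(\ka)=e^{q(\ka)}\,\frac{H_V(\frac n2-\ka)}{H_V(\frac n2+\ka)}\,\frac{H_0(\frac n2+\ka)}{H_0(\frac n2-\ka)}.
\end{equation}
Here $q$ is a polynomial and $H_V$ is the Hadamard product over $\calR_V$. By \eqref{jump} and cyclicity of the determinant,
\begin{equation}\label{tau.ratio}
\tau(\ka)=\det\bigl[(1+VG(\ka))^{-1}(1+VG(-\ka))\bigr].
\end{equation}

Using \eqref{G.bound}, fix an integer $a\ge2$ such that $\norm{VG(\ka)}\le\frac12$ on
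\[
\Omega:=\{\re\ka>-\tfrac18,\ \abs\ka\ge a\}.
\]
Then $A$ is holomorphic on $\Omega$, and $\nh+\Omega$ contains no resonances. It follows from \eqref{factor} that
\begin{equation}\label{order}
\operatorname{ord}_\ka\tau=m_V(\nh-\ka)\qquad\text{if }\ka\in\Omega\text{ and }\nh-\ka\notin\calR_0.
\end{equation}
Lemma~\ref{E.lemma} gives, for $\ka\in\Omega$,
\begin{equation}\label{A.bound}
s_m(A(\ka))\le e^{C\abs\ka-cm^{1/n}},\qquad\text{and}\qquad\norm{A(\ka)}_1\le C\ \text{ if }\abs{\re\ka}<\tfrac18.
\end{equation}
By unitarity and Cauchy's estimate, we recover the bound of \cite[Prop.~3.1]{BC},
\begin{equation}\label{phase}
\abs{\tau'(i\lambda)}\le\norm{S'(i\lambda)}_1\le C\lambda^{n-1}\qquad\text{for }\lambda\ge a+1.
\end{equation}

We next show that a real potential scatters in a positive proportion of the available channels.

\begin{proposition}\label{channels}
For large $\lambda$, the operator $A(i\lambda)$ has at least $c\lambda^n$ eigenvalues of modulus at least $c\lambda^{-n}$.
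\end{proposition}

\begin{proof}
Set $A_0:=E(-i\lambda)^*VE(-i\lambda)$. Then
\[
\norm{A_0}_2^2=\iint V(z)V(z')\,\varphi_{i\lambda}(d(z,z'))^2\,dz\,dz'.
\]
Stationary phase in \eqref{spherical}, with large parameter $\lambda r$, gives the standard asymptotic formula
\[
\varphi_{i\lambda}(r)=c_n(\lambda\sinh r)^{-\frac n2}\Bigl[\cos(\lambda r-\tfrac{n\pi}4)+O\bigl((\lambda r)^{-1}\bigr)\Bigr],
\]
uniformly for $\lambda^{-1}\le r\le\operatorname{diam}B$, with $c_n>0$. Since $\abs{\varphi_{i\lambda}}\le1$, we have $\lambda^n\varphi_{i\lambda}(r)^2\le Cr^{-n}$ for all $r\le\operatorname{diam}B$. This bound is locally integrable on $\Hn$. Dominated convergence and the Riemann-Lebesgue lemma now give
\[
\lim_{\lambda\to\infty}\lambda^n\norm{A_0}_2^2=\frac{c_n^2}2\iint\frac{V(z)V(z')}{\sinh^nd(z,z')}\,dz\,dz'.
\]
In polar coordinates centered at $z$, the denominator cancels the volume density. By Santal\'o's formula, the integral is therefore a positive multiple of the squared $L^2$ norm of the geodesic X-ray transform of $V$. That transform is injective on $C_0^\infty(\Hn)$ \cite[Ch.~III]{He}. It is then also injective on $L^\infty_{\rm cpt}$, by convolution on the isometry group. Hence the limit is positive.

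By \eqref{G.bound}, $\norm{T(i\lambda)-V}=O(\lambda^{-1})$, so Lemma~\ref{E.lemma} yields $\norm{A(i\lambda)-A_0}_2=O(\lambda^{-1-n/2})$. The singular values of $A(i\lambda)$ thus satisfy
\[
\sum s_m^2\ge c\lambda^{-n},\qquad\sum s_m\le C,\qquad s_m\le C\lambda^{-n}.
\]
Those smaller than $\vep\lambda^{-n}$ contribute at most $C\vep\lambda^{-n}$ to the first sum. For small fixed $\vep$ there must therefore be at least $c\lambda^n$ others. Since $S(i\lambda)$ is unitary, $A(i\lambda)$ is normal, and its singular values are the moduli of its eigenvalues.
\end{proof}

\section{Growth in the physical half-plane}\label{growth.sec}

By \eqref{A.bound}, most of the channels found in Proposition~\ref{channels} at $\ka=iR$ contribute exponentially small amounts when $\abs\ka\le\delta R$. We will show that this transition forces growth away from the critical line. The first step is a way to continue subharmonic functions across that line. For $Q\subset\bbC$ write $Q^+:=Q\cap\{\re\ka\ge0\}$.

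\begin{lemma}\label{glue}
Let $Q$ be an open rectangle symmetric about $i\bbR$. Let $f,\tilde f$ be holomorphic near $Q^+$, and let $\sigma$ be holomorphic near $Q\cap i\bbR$. Suppose that on $Q\cap i\bbR$,
\[
\abs\sigma=1,\qquad\abs{\sigma'}\le M,\qquad f=\sigma\overline{\tilde f}.
\]
Then the function
\[
u(\ka):=M\abs{\re\ka}+\begin{cases}\log\abs{f(\ka)},&\re\ka\ge0,\\ \log\abs{\tilde f(-\bar\ka)},&\re\ka<0,\end{cases}
\]
is subharmonic on $Q$.
\end{lemma}

\begin{proof}
Only points of the axis need to be considered. Near the axis, $f(\ka)=\sigma(\ka)\overline{\tilde f(-\bar\ka)}$ by analytic continuation. Hence $u=\log\abs f+v$, where $v=M\re\ka$ on the right and $v=-M\re\ka-\log\abs\sigma$ on the left. The function $v$ is continuous and harmonic on each side. The jump in its normal derivative lies between $M$ and $3M$, so $v$ is subharmonic.
\end{proof}

For fixed $\delta\in(0,\frac12)$, set
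\[
Q_R:=\{\abs{\re\ka}<R,\ \tfrac14\delta R<\im\ka<2R\},\qquad I_R:=i[\tfrac12\delta R,\delta R].
\]
Suppose that Lemma~\ref{glue} applies on $Q_R$, that $\abs f,\abs{\tilde f}\le e^X$ on $Q_R^+$, and that $\abs f\le e^{-Y}$ on $I_R$, where $X,Y\ge0$. The two-constants theorem then gives
\begin{equation}\label{two.const}
\log\abs{f(iR)}\le X+MR-\eta Y.
\end{equation}
Here $\eta>0$ is the harmonic measure of $I_R$ in $Q_R\setminus I_R$, seen from $iR$. It depends only on $\delta$.

We apply this to the coefficients of
\[
\det(1+yA(\ka))=\sum_{j=0}^\infty a_j(\ka)y^j,\qquad a_j(\ka)=\tr{\textstyle\bigwedge^j}A(\ka).
\]
Since $\abs{a_j}\le\sum_{m_1<\dots<m_j}s_{m_1}\cdots s_{m_j}$, the first estimate in \eqref{A.bound} implies
\begin{equation}\label{aj.bound}
\abs{a_j(\ka)}\le\exp\bigl(Cj\abs\ka-cj^{1+1/n}\bigr),\qquad\ka\in\Omega.
\end{equation}
The second implies $\abs{a_j}\le C^j/j!$ on the boundary of $\Omega^+$. Define
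\[
h_j:=\limsup_{x\to+\infty}\frac{\log\abs{a_j(x)}}x\in[-\infty,\infty).
\]
We apply the Phragm\'en-Lindel\"of principle to $a_j(\ka)e^{-(h+\vep)\ka}$, first in each quadrant and then in $\Omega^+$. This shows that
\begin{equation}\label{PL}
\abs{a_j(\ka)}\le\frac{C^j}{j!}\,e^{h\re\ka}\quad\text{on }\Omega^+,\qquad\text{whenever }h\ge\max(h_j,0).
\end{equation}

\begin{proposition}\label{types}
The sequence $h_j$ is not bounded above.
\end{proposition}

\begin{proof}
Suppose that $h_j\le h$ for all $j$, with $h\ge0$. By \eqref{PL},
\begin{equation}\label{small.det}
\abs{\det(1+yA(\ka))}\le e^{h\re\ka+C\abs y},\qquad\ka\in\Omega^+.
\end{equation}

Let $R$ be large and $Z:=R^{3n}$. Proposition~\ref{channels} and Jensen's formula give
\[
\sum_j\abs{a_j(iR)}Z^j\ge(cR^{2n})^N,\qquad N:=\lceil cR^n\rceil.
\]
The terms with $j\le N/2$ total at most $e^CR^{3nN/2}$. By \eqref{aj.bound}, the terms with $j\ge C_1R^n$ total at most $1$ if $C_1$ is large enough. Thus $\abs{a_j(iR)}Z^j\ge1$ for some $j$ between $N/2$ and $C_1R^n$. For this $j$,
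\begin{equation}\label{aj.lower}
\log\abs{a_j(iR)}\ge-CR^n\log R.
\end{equation}
Since $j\ge N/2$, \eqref{aj.bound} also allows us to fix $\delta$, independently of $R$, so that $\log\abs{a_j}\le-cR^{n+1}$ on $I_R$.

On the imaginary axis $\bar\gamma=-\gamma$, so unitarity of $S$ means that $A^*=S^{-1}A$. Therefore
\[
\det(1+yA^*)=\tau^{-1}\det\bigl(1+(y+\gamma)A\bigr).
\]
Let $b_j(\ka)$ be the coefficient of $y^j$ in $\det(1+(y+\gamma(\ka))A(\ka))$. The last identity says that $a_j=\tau\overline{b_j}$ on the axis. By \eqref{small.det} and Cauchy's estimate on $\abs y=1$, both $\abs{a_j}$ and $\abs{b_j}$ are at most $e^{CR^n}$ on $Q_R^+$. We can thus apply \eqref{two.const} with $f=a_j$, $\tilde f=b_j$, $\sigma=\tau$, and with $M=CR^{n-1}$ from \eqref{phase}. The result is
\[
\log\abs{a_j(iR)}\le CR^n-cR^{n+1},
\]
which contradicts \eqref{aj.lower} for large $R$.
\end{proof}

We also need to know that the growth of $a_j$ is visible at the integers. The following is a discrete variant of the Ahlfors-Heins theorem \cite{AH}.

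\begin{lemma}\label{integers}
Suppose $h_j>0$, and let $\vep>0$. Then $\log\abs{a_j(k)}\ge(h_j-\vep)k$ for all $k$ in a set of positive integers of density one.
\end{lemma}

\begin{proof}
By \eqref{PL}, a constant multiple $F(\ka)$ of $a_j(a+\ka)e^{-h_j\ka}$ is bounded by $1$ for $\re\ka\ge0$. Its zeros $w_i$ in the open half-plane satisfy $\sum\re w_i/(1+\abs{w_i}^2)<\infty$. The canonical factorization gives, as $x\to+\infty$,
\[
-\log\abs{F(x)}=\alpha x+o(x)+\sum_i\calG(x,w_i),\qquad\calG(x,w):=\frac12\log\Bigl(1+\frac{4x\re w}{\abs{x-w}^2}\Bigr),
\]
with $\alpha\ge0$. The definition of $h_j$ forces $\alpha=0$.

Discard the integers in $[X,2X]$ that lie within $\frac12$ of a zero. By the Blaschke condition there are $o(X)$ of these. For each zero $w$, the sum over the remaining integers satisfies
\[
\sum_k\calG(k,w)\le\frac{CX^2\re w}{X^2+\abs w^2}.
\]
If $w$ is at distance at least $X/2$ from $[X,2X]$, this follows from $\log(1+t)\le t$. Otherwise $\re w\asymp\abs w\asymp X$, and the sum is at most $C\int_0^\infty\log(1+CX^2/t^2)\,dt=O(X)$.

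Summing over the zeros gives $o(X^2)$, by dominated convergence. Hence $-\log\abs{F(k)}>\frac12\vep k$ for only $o(X)$ integers $k\in[X,2X]$.
\end{proof}

\section{Heat and wave traces}\label{trace.sec}

Let $P_V:=\Delta+V-n^2/4$. Denote the kernel of $e^{-tP_0}$ by $p_t(z,z')$, and its value on the diagonal by $p(t)$. Then $p(t)\sim(4\pi t)^{-(n+1)/2}$ as $t\to0$. Stone's formula and \eqref{jump} give
\begin{equation}\label{p.formula}
p(t)=\frac1{\pi i}\int_0^\infty e^{-t\lambda^2}\gamma(i\lambda)\,\lambda\,d\lambda.
\end{equation}
As in the Euclidean case \cite{SmZw}, the first two heat coefficients do not require smoothness.

\begin{lemma}\label{heat}
As $t\to0$,
\[
\tr\bigl[e^{-tP_V}-e^{-tP_0}\bigr]=-t\,p(t)\Bigl[\int V\,dz-\frac t2\int V^2\,dz+o(t)\Bigr].
\]
\end{lemma}

\begin{proof}
Expand $e^{-tP_V}$ in its Dyson series. By positivity of $p_t$ and the semigroup property, the trace of the term of degree $j$ in $V$ is bounded by $p(t)\norm V_{L^1}\norm V_\infty^{j-1}t^j/j!$. The terms with $j\ge3$ thus contribute $O(t^3p(t))$. The linear term is $-tp(t)\int V$. The quadratic term is
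\[
\frac{t^2p(t)}2\int_0^1\brak{V,K_{\alpha,t}V}\,d\alpha,\qquad K_{\alpha,t}(z,z'):=\frac{p_{\alpha t}(z,z')\,p_{(1-\alpha)t}(z,z')}{p(t)}.
\]
Here $K_{\alpha,t}$ is a probability kernel that depends only on $d(z,z')$. For each $\alpha\in(0,1)$ it concentrates on the diagonal as $t\to0$. Hence $\brak{V,K_{\alpha,t}V}$ converges boundedly to $\int V^2$.
\end{proof}

The Birman-Krein formula \cite[Thm.~4.1]{BW} applies to $V\in L^\infty_{\rm cpt}(\Hn,\bbR)$. When there are no eigenvalues and $\nh\notin\calR_V$, it reads
\begin{equation}\label{BK}
\tr\bigl[e^{-tP_V}-e^{-tP_0}\bigr]=\frac i{2\pi}\int_0^\infty e^{-t\lambda^2}\,\frac d{d\lambda}\log\tau(i\lambda)\,d\lambda.
\end{equation}

For the rest of this section $V$ is smooth. Let $\Theta_V(t):=\tr[\cos(t\sqrt{P_V})-\cos(t\sqrt{P_0})]$, and write $\calL\psi(w):=\int_0^\infty e^{-wt}\psi(t)\,dt$. The Poisson formula \cite[Thm.~5.1]{BW} states that
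\begin{equation}\label{poisson}
2(\Theta_V,\psi)=\sum_\zeta\bigl(m_V(\zeta)-m_0(\zeta)\bigr)\,\calL\psi(\nh-\zeta),\qquad\psi\in C_0^\infty(0,\infty).
\end{equation}
By \cite[Thm.~6.1 and Prop.~6.4]{BW}, $\Theta_V$ is continuous for $t>0$, and as $t\to0^+$,
\begin{equation}\label{wave}
\begin{aligned}
\Theta_V(t)&=O(t)&&\text{if }n+1\text{ is odd},\\
\Theta_V(t)&\sim\alpha_Vt^{-\ell},\quad\alpha_V\ne0,&&\text{if }n+1\ge6\text{ is even}.
\end{aligned}
\end{equation}
Here $\ell=n-1$ if $\int V\ne0$, and $\ell=n-3$ otherwise.

We will use the following test functions. Fix $\chi\in C_0^\infty(0,1)$ with $\chi\ge0$ and $\int\chi=1$, and put $L:=2\norm{\chi'}_{L^1}$. Let $\psi_r$ be the $K$-fold convolution of $r\chi(rt)$, where $K:=\lceil(n+2)\log_2r\rceil$. This is a probability density supported in $(0,K/r)$, with $\calL\psi_r(w)=\calL\chi(w/r)^K$. For $\re w\ge0$,
\begin{equation}\label{test}
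\abs{\calL\psi_r(w)}\le\min\Bigl(1,\frac{Lr}{2\abs w}\Bigr)^{K},\qquad\abs{\calL\psi_r(w)-1}\le\frac{K\abs w}r.
\end{equation}
Only finitely many resonances have $\re\zeta>\nh$, and $\calL\psi_r(w)\to1$ as $r\to\infty$ for each fixed $w\in\bbC$. Summing over dyadic annuli and using \eqref{upper}, we obtain
\begin{equation}\label{tail}
\sum_{\abs{\zeta-n/2}>Lr}\bigl(m_V(\zeta)+m_0(\zeta)\bigr)\abs{\calL\psi_r(\nh-\zeta)}\le Cr^{n+1}2^{-K}\le C/r.
\end{equation}

\section{Variation of the coupling constant}\label{coupling.sec}

We return to bounded $V$ and consider the family $gV$, $g\in\bbC$. In even dimensions the regularized determinant of $1+gVG(\ka)$ may have essential singularities at the points $\ka_k$. We begin by removing them.

\begin{lemma}\label{D.lemma}
There is an entire function $D(\ka,g)$ on $\bbC^2$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Away from the poles of $G$, it equals $\det_{n+1}(1+gVG(\ka))$ times a nonvanishing holomorphic function.
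\item The function $D(\cdot,0)$ can vanish only at the poles $\ka_k$, where its order is $\nu_k\le m_0(-k)$.
\item For all but countably many real $g$, the number of zeros of $D(\cdot,g)$ in $\abs\ka\le r$ is $N^*_{gV}(r)+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In odd dimensions we take $D$ to be the regularized determinant itself. In even dimensions, write $VG=H+F/(\ka-\ka_k)$ near $\ka_k$, with $H$ holomorphic and $F$ of rank at most $m_0(-k)$. For small $g$,
\[
\begin{split}
{\det}_{n+1}(1+gVG)&={\det}_{n+1}(1+gH)\,\det\Bigl(1+\frac{g(1+gH)^{-1}F}{\ka-\ka_k}\Bigr)\\
&\qquad\times\exp\sum_{l=1}^n\frac{(-g)^l}l\tr\bigl[(VG)^l-H^l\bigr].
\end{split}
\]
By the Mittag-Leffler theorem there are meromorphic functions $f_l$, with poles only at the $\ka_k$, that have the same principal parts as these traces. Set
\[
D_1(\ka,g):={\det}_{n+1}(1+gVG(\ka))\exp\Bigl(-\sum_{l=1}^n\frac{(-g)^l}lf_l(\ka)\Bigr).
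\]
For small $g$, this has a pole of order at most $m_0(-k)$ at $\ka_k$. The same is then true for all $g$, because the Laurent coefficients are entire in $g$. Let $\nu_k\ge0$ be the largest pole order that occurs. Define $D$ by multiplying $D_1$ by an entire function of $\ka$ that vanishes to order $\nu_k$ at each $\ka_k$, and nowhere else. Since $D_1(\ka,0)=1$, we have (a) and (b), and $D(\ka_k,\cdot)\not\equiv0$ for every $k$.

Now let $g$ be real and outside the countable set on which some $D(\ka_k,g)$ vanishes. By \eqref{G.bound}, $D(\cdot,g)$ has finitely many zeros with $\re\ka\ge0$. Since $G(-\ka)-G(\ka)$ is trace class, \eqref{tau.ratio} shows that, away from the points $\pm\ka_k$, the scattering determinant of $gV$ equals $D(-\ka,g)/D(\ka,g)$ times a nonvanishing holomorphic function. Thus (c) follows from \eqref{order}.
\end{proof}

Let $\mu_1(\ka),\mu_2(\ka),\dots$ be the eigenvalues of $VG(\ka)$, listed with algebraic multiplicity in order of decreasing modulus. We write $\avg$ for the mean over a circle. Jensen's formula in $g$ gives
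\begin{equation}\label{U.def}
\avg_{\abs g=\beta}\log\abs{D(\ka,g)}=\log\abs{D(\ka,0)}+U_\beta(\ka),\qquad U_\beta:=\sum_i\log^+(\beta\abs{\mu_i}).
\end{equation}
Fix $b\ge3$, and choose $x_0\ge1$ so that $\norm{VG(\ka)}\le1/(4b)$ for $\re\ka\ge0$, $\abs\ka\ge x_0$. Constants may now depend on $b$. For $\abs g\le2b$, define the integrated counting function
\[
J(r,g):=\sum_{\ka:\,D(\ka,g)=0}\log^+\frac r{\abs{\ka-x_0}}=\avg_{\abs{\ka-x_0}=r}\log\abs{D(\ka,g)}-\log\abs{D(x_0,g)}.
\]
It is nonnegative, continuous, and nondecreasing in $r$. The second expression shows that $J(\abs x,g)$ is plurisubharmonic in $(x,g)$. By \eqref{U.def}, for $\beta\le2b$,
\begin{equation}\label{J.avg}
\avg_{\abs g=\beta}J(r,g)=J(r,0)+\avg_{\abs{\ka-x_0}=r}U_\beta(\ka).
\end{equation}

The hypothesis that $V$ is real enters through the following Weyl-type bound.

\begin{lemma}\label{weyl}
There is $c_0>0$ such that, for large $\rho>0$ and $j=\lceil c_0\rho^{n+1}\rceil$, we have $\abs{\mu_j(\rho)}\ge c_0\rho^{-2}$.
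\end{lemma}

\begin{proof}
After changing the sign of $V$ if necessary, we may assume that $V>0$ on a set of positive measure. The nonzero $\mu_i(\rho)$ are the nonzero eigenvalues of the self-adjoint operator $(P_0+\rho^2)^{-1/2}V(P_0+\rho^2)^{-1/2}$.

Let $u_z$ be the function $(1-\rho\,d(z,\cdot))_+$, normalized in $L^2$. Then $\brak{(P_0+\rho^2)u_z,u_z}\le C\rho^2$ in the sense of forms. As $\rho\to\infty$, the function $z\mapsto\brak{Vu_z,u_z}$ converges to $V$ in $L^1$. It therefore exceeds some $c>0$ on a set of volume at least $c$. A maximal $2/\rho$-separated subset of this set has at least $c\rho^{n+1}$ points. The corresponding $u_z$ have essentially disjoint supports, so on their span $\brak{Vu,u}\ge c\rho^{-2}\brak{(P_0+\rho^2)u,u}$. The min-max principle completes the proof.
\end{proof}

\begin{proposition}\label{J.prop}
For large $r$,
\[
\max_{\abs g\le b}J(r,g)\le C_1r^{n+1},\qquad\avg_{\abs g=1}J(r,g)\ge c\Bigl(\frac r{\log^3r}\Bigr)^{n+1}.
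\]
\end{proposition}

\begin{proof}
By monotonicity we may assume that the circle $\abs{\ka-x_0}=r$ stays at distance at least $\frac14$ from the poles of $G$. On the part of this circle with $\re\ka\ge0$ we have $U_{2b}=0$. On the rest, \eqref{jump} and Lemma~\ref{E.lemma} give
\[
s_m(2bVG(\ka))\le\tfrac12+e^{Cr-cm^{1/n}},
\]
so $U_{2b}\le Cr^{n+1}$ by Weyl's inequalities. Also $J(r,0)\le Cr^{n+1}$, by Lemma~\ref{D.lemma}(b). Since $J(r,\cdot)$ is nonnegative and subharmonic, the upper bound follows from \eqref{J.avg} with $\beta=2b$.

For the lower bound, let $Y$ be the average in question. Let $\calG\ge0$ be the Green potential, in the disk $\abs{\ka-x_0}<r$, of the masses $\nu_k$ at the points $\ka_k$. (In odd dimensions $\calG=0$.) The points $\ka_k$ lie on the real axis to the left of $x_0$, so
\begin{equation}\label{green}
\calG(x)\le\calG(x_0)=J(r,0)\le Y\qquad\text{for }x_0\le x<x_0+r.
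\end{equation}
By \eqref{U.def}, $U_1-\calG$ is subharmonic in the disk, with boundary values $U_1\ge0$. The Poisson integral and \eqref{J.avg} give $U_1-\calG\le3Y$ for $\abs{\ka-x_0}\le r/2$.

Put $\rho:=r/\log^3r$, take $j$ as in Lemma~\ref{weyl}, and set
\[
W(\ka):=\log\abs{\mu_1(\ka)\cdots\mu_j(\ka)}-\calG(\ka).
\]
The first term is the logarithm of the spectral radius of $\bigwedge^j(VG(\ka))$. By Vesentini's theorem \cite[\S6.4]{Ra}, it is subharmonic away from the poles. Since $W\le U_1-\calG$, the singularities at the poles are removable, and
\[
W\le3Y\qquad\text{for }\abs{\ka-x_0}\le r/2.
\]

Let $X:=2j-j\log(c_0\rho^{-2})$, so that $0<X\le Cj\log r$. Lemma~\ref{weyl} and \eqref{green} give
\[
W(\rho)\ge-X+2j-Y.
\]
For real $x>0$ the spectral theorem gives $\norm{VG(x)}\le\norm V_\infty x^{-2}$. Fix $\Lambda\ge2$ with $c_0\Lambda^2\ge e^2\norm V_\infty$. Then $W(x)\le-X$ for all real $x\ge\Lambda\rho$ in the disk.

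Consider the disk $\abs{\ka-\Lambda\rho}<r/4$, slit along the radius that points to the right. The square root map shows that the harmonic measure $\omega$ of the circle, seen from $\rho$, is $O((\rho/r)^{1/2})=O(\log^{-3/2}r)$. By the two-constants theorem,
\[
-X+2j-Y\le-(1-\omega)X+3\omega Y.
\]
Since $\omega X=o(j)$, we conclude that $Y\ge j/4$ for large $r$.
\end{proof}

\section{Existence of resonances}\label{exist.sec}

We treat the two parities first, since the zeros of $\gamma$ are used differently in each. The results on radial potentials and on generic coupling do not depend on parity.

\subsection{Even dimensions}
Here $\gamma$ has a simple zero at every integer $k$. The corresponding points $s=\nh-k$ are half-integers, at distance at least $\frac12$ from $\calR_0$.

\begin{theorem}\label{even.thm}
Let $n+1$ be even and $m\in\bbN$. For all $k$ in a set of positive integers of density one, the disk $\abs{s-(\nh-k)}<\frac14$ contains at least $m$ resonances, counted with multiplicity. Consequently $N_V^*(r)/r\to\infty$.
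\end{theorem}

\begin{proof}
Let $k$ be large. By \eqref{order}, the number of resonances in this disk is the number $m_k$ of zeros of $\tau$ in $\abs{\ka-k}<\frac14$. On the closed disk, \eqref{gamma} gives $\abs{\gamma(\ka)}\le Ck^{n-1}\abs{\ka-k}$. It also gives $\abs{\gamma'(k)}\ge c$. Using \eqref{A.bound}, we see that
\[
\tau(k)=1,\qquad\log\abs{\tau(\ka)}\le Ck^{n+1}\quad\text{for }\abs{\ka-k}\le\tfrac14.
\]
Moreover, there is a constant $C_0$ such that $\norm{\gamma A}<1$, and hence $\tau\ne0$, for $\abs{\ka-k}\le e^{-C_0k}$.

Let $f$ be the quotient of $\tau$ by the Blaschke product of its zeros in the disk. Then $f$ has no zeros there, $\abs\tau\le\abs f\le e^{Ck^{n+1}}$, and
\[
0\le\log\abs{f(k)}\le C_0km_k.
\]
Harnack's inequality for $Ck^{n+1}-\log\abs f$ shows that $\log\abs f\le C_0km_k+C$ on the disk $\abs{\ka-k}\le k^{-n-1}$. Cauchy's estimate then gives
\begin{equation}\label{taylor.upper}
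\abs{\tau^{(j)}(k)}\le C\,j!\,k^{(n+1)j}e^{C_0km_k}.
\end{equation}

Given $h>0$, Proposition~\ref{types} provides a least index $j$ with $h_j>h$. Since $\tau=\sum_i\gamma^ia_i$ and $\gamma(k)=0$,
\[
\tau^{(j)}(k)=j!\,\gamma'(k)^ja_j(k)+\sum_{i<j}(\gamma^ia_i)^{(j)}(k).
\]
By \eqref{PL} and Cauchy's estimate, the last sum is $O(k^{nj}e^{hk})$. Lemma~\ref{integers} shows that the first term dominates, so that $\abs{\tau^{(j)}(k)}\ge e^{hk}$, for $k$ in a set of density one. Comparison with \eqref{taylor.upper} gives $m_k\ge h/(2C_0)$ for all large $k$ in this set. Since $h$ is arbitrary and $C_0$ does not depend on $h$, the theorem follows.
\end{proof}

This proves Theorem~\ref{main.thm}(ii), and with it part (i) in even dimensions. For smooth potentials in higher dimensions, the wave trace gives a further bound on the difference between the resonance sets. It is a quantitative form of the result of \cite{BW} for these dimensions.

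\begin{proposition}
If $n+1\ge6$ is even and $V$ is smooth, then for large $r$,
\[
\sum_{\abs{\zeta-n/2}\le r}\abs{m_V(\zeta)-m_0(\zeta)}\ge c\Bigl(\frac r{\log r}\Bigr)^{\ell},
\]
where $\ell=n-1$ if $\int V\ne0$, and $\ell=n-3$ otherwise.
\end{proposition}

\begin{proof}
Take $\psi=\psi_r$ in \eqref{poisson}. By \eqref{wave}, the left side has modulus at least $c(r/K)^\ell$. By \eqref{test} and \eqref{tail}, the right side has modulus at most $\sum_{\abs{\zeta-n/2}\le Lr}\abs{m_V(\zeta)-m_0(\zeta)}+O(1)$.
\end{proof}

When $V$ has one sign, each background resonance gives rise to new real resonances of at least the same total multiplicity. In view of \eqref{m0}, the next result implies Theorem~\ref{sharp.thm}(i).

\begin{theorem}
Let $n+1$ be even, and suppose that $V\ge0$ or $V\le0$. For all large $k$, the set $(-k-\frac12,-k+\frac12)\setminus\{-k\}$ contains at least $m_0(-k)$ resonances, counted with multiplicity.
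\end{theorem}

\begin{proof}
Write $V=\pm v^2$ with $v\ge0$, and set $x_k:=\nh+k$. For real $x$ with $0<\abs{x-x_k}\le\frac12$, the operator
\[
M(x):=1\pm vG(-x)v
\]
is a self-adjoint compact perturbation of the identity, and it depends continuously on $x$. The endpoints $x_k\pm\frac12$ are integers. At these points $G(-x)=G(x)$, so $M(x)$ is positive definite if $k$ is large.

Near $x_k$ we have $M(x)=F/(x-x_k)+O(1)$, with $F$ self-adjoint. The range of the residue of $G$ consists of real-analytic functions, on which multiplication by $v$ is injective. Thus $F$ has rank $m_0(-k)$. Suppose it has $d_+$ positive and $d_-$ negative eigenvalues. Then $M(x)$ has at least $d_+$ negative eigenvalues just to the left of $x_k$, and at least $d_-$ just to the right. Each of these must pass through zero before $x$ reaches the endpoint, so
\[
\sum_{0<\abs{x-x_k}<1/2}\dim\ker M(x)\ge d_++d_-=m_0(-k).
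\]
Now $\ker M(x)$ has the same dimension as $\ker(1+VG(-x))$. By \eqref{tau.ratio}, this dimension is at most $\operatorname{ord}_x\tau$. The result follows from \eqref{order}.
\end{proof}

\subsection{Odd dimensions}
Now $\gamma$ is an odd polynomial whose $n-1$ zeros are real and simple. The following completes the proof of Theorem~\ref{main.thm}(i).

\begin{theorem}\label{odd.thm}
If $n+1$ is odd and $V\in L^\infty_{\rm cpt}(\Hn,\bbR)$ is nonzero, then $\calR_V\ne\emptyset$.
\end{theorem}

\begin{proof}
Suppose that $\calR_V=\emptyset$. Then $T$ and $A$ are entire, so $\tau=1$ at every zero of $\gamma$. By \eqref{factor}, $\tau=e^q$ with $q$ a polynomial, and we may take $q(0)=0$. The identity $\tau(\ka)\tau(-\ka)=1$ shows that $q$ is odd. Since $\tau$ is real on the real axis, so is $q$. Hence $q$ vanishes at all the zeros of $\gamma$, and
\[
q(\ka)=\gamma(\ka)\,q_1(\ka^2)
\]
for some polynomial $q_1$. Integrating by parts in \eqref{BK} and using \eqref{p.formula}, we find that
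\[
\tr\bigl[e^{-tP_V}-e^{-tP_0}\bigr]=\frac{it}\pi\int_0^\infty e^{-t\lambda^2}\gamma(i\lambda)q_1(-\lambda^2)\,\lambda\,d\lambda=-t\,q_1(\partial_t)p(t).
\]
By Lemma~\ref{heat},
\[
\frac{q_1(\partial_t)p(t)}{p(t)}=\int V\,dz-\frac t2\int V^2\,dz+o(t).
\]
According to \eqref{p.formula}, $p(t)$ is a finite linear combination of negative powers of $t$. If $q_1$ had degree $m\ge1$, the left side would blow up like $t^{-m}$. So the left side is constant, and this forces $\int V^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.thm}(iii)]
Since $\calR_V\ne\emptyset$, the bound $\limsup N_V(r)/r>0$ follows from the conditional result of \cite[\S9]{BW} quoted in the introduction. It remains to prove the bound that holds for all large $r$.

For small $\delta>0$, let $\phi(t):=(1-t/\delta)_+$ for $t\ge0$, and $\phi(t):=0$ for $t<0$. For $\re w\ge0$ we have
\[
\abs{\calL\phi(w)}\le2/\abs w,\qquad\re\calL\phi(w)\ge0.
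\]
The second inequality holds on $i\bbR$ by positivity of the Fej\'er kernel, and then in the half-plane by the minimum principle.

By Theorem~\ref{odd.thm} we can fix a finite nonempty set $\mathcal{F}\subset\calR_V$ that contains all the resonances with $\re\zeta>\nh$. For small $\delta$ we have $\re\calL\phi(\nh-\zeta)\ge\delta/3$ on $\mathcal{F}$.

Apply \eqref{poisson} to $\psi=\phi*\psi_r$, with $r$ large. This function is bounded by $1$ and supported in $(0,2\delta)$. By \eqref{wave}, the left side is at most $C_2\delta^2$, with $C_2$ independent of $\delta$. On the right side, $\mathcal{F}$ contributes at least $\delta/4$ to the real part. For any other resonance, with $w=\nh-\zeta$, \eqref{test} gives
\[
\re\bigl[\calL\phi(w)\calL\psi_r(w)\bigr]\ge-\abs{\calL\phi(w)}\,\abs{\calL\psi_r(w)-1}\ge-\frac{2K}r.
\]
We use this for $\abs w\le Lr$, and \eqref{tail} for the remaining terms, to obtain
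\[
C_2\delta^2\ge\frac\delta4-\frac{2K}rN_V(Lr)-\frac Cr.
\]
Fixing $\delta<1/(8C_2)$ yields $N_V(Lr)\ge cr/K\ge cr/\log r$ for all large $r$.
\end{proof}

\subsection{Radial potentials}
For a radial potential, the argument of Proposition~\ref{types} can be run in each channel separately.

\begin{proof}[Proof of Theorem~\ref{sharp.thm}(ii)]
Take the origin to be the center of symmetry. Then $S(\ka)$ acts on spherical harmonics of degree $l$ as a scalar $S_l(\ka)$. By Lemma~\ref{E.lemma},
\begin{equation}\label{Sl}
\abs{S_l(\ka)-1}\le e^{C\abs\ka-cl}\qquad\text{for }\ka\in\Omega,\ \im\ka\ge1.
\end{equation}
If $S_l(\ka)-1$ is nonzero, then it is an eigenvalue of $T(\ka)(G(-\ka)-G(\ka))$. By \eqref{G.bound} it is therefore $O(\abs\ka^{-1})$ for $\ka\in\Omega$ with $\abs{\re\ka}<\frac18$. Cauchy's estimate gives $\abs{S_l'(i\lambda)}\le C/\lambda$ for large $\lambda$, uniformly in $l$.

The harmonics of degree less than $\vep R$ span a space of dimension $O((\vep R)^n+1)$. Proposition~\ref{channels} thus provides, for large $R$, a set $\Lambda_R$ of degrees with total multiplicity at least $cR^n$, such that
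\begin{equation}\label{Sl.lower}
l\ge cR\quad\text{and}\quad\abs{S_l(iR)-1}\ge c/R\qquad\text{for }l\in\Lambda_R.
\end{equation}
By \eqref{Sl} we can fix $\delta$ so that $\abs{S_l-1}\le e^{-cR}$ on $I_R$ for all $l\in\Lambda_R$. Enlarge $Q_R$ to the rectangle
\[
\tilde Q_R:=\{\abs{\re\ka}<2R,\ \tfrac18\delta R<\im\ka<3R\}.
\]
We claim that, for some $c>0$ and all large $R$, each $S_l$ with $l\in\Lambda_R$ has at least $cR$ zeros in $\tilde Q_R^+$. Given this, $\tau$ has at least $cR^{n+1}$ zeros there. They are not real, so \eqref{order} gives $N_V^*(4R)\ge cR^{n+1}$.

If the claim fails, there is a sequence $R\to\infty$, with $l=l(R)\in\Lambda_R$, along which the number of zeros is $o(R)$. Let $u$ be the function of Lemma~\ref{glue} on $\tilde Q_R$, for $f=\sigma=S_l$, $\tilde f=1$ and $M=C/R$. The functions $u_R(\ka):=u(R\ka)/R$ are subharmonic on $\tilde Q_1$. They are uniformly bounded above by \eqref{Sl}, and they tend uniformly to zero on the left half of $\tilde Q_1$. Their Riesz masses also tend to zero, since the zeros contribute $o(1)$ and the axis contributes $O(M)$.

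A subsequence of $u_R$ therefore converges in $L^1_{\rm loc}$ to a harmonic function. This limit vanishes on the left half of $\tilde Q_1$, and so vanishes identically. Hartogs' lemma now gives $\log\abs{S_l}\le o(R)$ uniformly on $Q_R^+$.

On the axis, $S_l-1=-S_l\overline{(S_l-1)}$. We can thus apply \eqref{two.const} with $f=\tilde f=S_l-1$ and $\sigma=-S_l$, to obtain
\[
\log\abs{S_l(iR)-1}\le o(R)-cR.
\]
This contradicts \eqref{Sl.lower}.
\end{proof}

\subsection{Generic coupling}
It remains to pass from the average in Proposition~\ref{J.prop} to individual values of $g$.

\begin{proof}[Proof of Theorem~\ref{sharp.thm}(iii)]
Fix $b\ge3$ and use the notation of \S\ref{coupling.sec}. For large $t$ and $\abs g<b$, set
\[
r_t(g):=\sup\{r:J(r,g)<t\}.
\]
The Hartogs domain $\{\abs g<b,\ \abs x<r_t(g)\}$ is a sublevel set of a plurisubharmonic function, so it is pseudoconvex. Equivalently, $\log r_t$ is superharmonic. By the upper bound in Proposition~\ref{J.prop},
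\[
v_t(g):=\log r_t(g)-\frac{\log(t/C_1)}{n+1}\ge0.
\]
By the lower bound, there is a point $g_t$ on the unit circle with $r_t(g_t)\le Ct^{1/(n+1)}\log^3t$. Thus $v_t(g_t)\le C\log\log t$. The mean value inequality on the disk $\abs{g-g_t}<b-1$ gives
\[
\int_{\abs g<b-2}v_t\le C\log\log t,
\]
where the integral is with respect to area.

Put $t_m:=e^{m^2}$. The series $\sum_{m\ge m_1}m^{-2}v_{t_m}$, with $m_1$ large, is then integrable on $\abs g<b-2$. Its sum is superharmonic, and so is finite outside a polar set. At any point $g$ where it is finite, $v_{t_m}(g)=o(m^2)$. This means that
\[
r_{t_m}(g)=t_m^{1/(n+1)+o(1)}.
\]
We have $J(r_{t_m}(g),g)=t_m$ and $\log t_{m+1}/\log t_m\to1$. Since $J$ is monotone in $r$, it follows that $J(r,g)=r^{n+1+o(1)}$ as $r\to\infty$.

Suppose in addition that $g$ is real and lies outside the countable set of Lemma~\ref{D.lemma}(c). Then
\[
J(r,g)\le\bigl(N^*_{gV}(r+x_0)+O(1)\bigr)\bigl(\log r+O(1)\bigr).
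\]
Together with \eqref{upper}, this gives $N^*_{gV}(r)=r^{n+1+o(1)}$. Finally, let $b$ run through the integers. Countable sets are polar, as are countable unions of the polar sets found above, so the proof is complete.
\end{proof}

\end{document}
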